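\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\usepackage[round,authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ax}{Axiom}
\newtheorem*{ax*}{Axiom}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Correlation Concern by Direct Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis (2021) characterizes a decision maker who judges a portfolio by its lowest expected utility over a set of joint distributions of its components. I give a short proof of this theorem. The key axiom directly ranks two convex sets of lotteries, and a hyperplane between them is a worst-case prior, so no utility functional has to be extended. The priors obtained are countably additive. I also show that the 2021 statement needs two corrections, one concerning monotonicity and one concerning continuity, and I characterize its axioms exactly as printed.
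\end{abstract}
\maketitle

\section{Introduction}

An investor can know how each of her assets behaves and still doubt how they move together. \citet{Ellis} models such a decision maker (DM) with a \emph{Correlation Concern Representation} (CCR). She entertains several joint distributions, all of which value any single asset alike, and she applies the least favorable one to each portfolio. His main result, Theorem 1 of that paper, derives this model from a weak form of independence called Negative Uncorrelated Independence (NUI).

His proof first obtains two further independence properties from NUI, one of them by an argument of \citet{SB}. It then defines a functional on utility acts and verifies six properties of it. The functional is extended to a cone and then to all bounded measurable functions, where the properties are verified again. Only then can the argument of \citet{GS} be adapted to produce the priors.

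I show that the priors can be found without this preparation. Fix a lottery $p$. By NUI, the lotteries at least as good as $p$ form a convex set. Also by NUI, mixing $p$ with a weakly worse lottery over single assets cannot improve it. A hyperplane between these two sets is a prior. One more use of NUI shows that this prior values $p$ and every single asset correctly, and undervalues nothing. This is Lemma \ref{lem:key}. The whole proof relies only on the mixture space, Hahn--Banach and Riesz theorems, together with basic topology.

Taken literally, the 2021 statement fails in both directions. Its Simple Monotonicity axiom compares only degenerate lotteries, whereas its appeal to \citet{AA} requires monotonicity for lotteries over single assets. Its Continuity axiom forces utility to be bounded, whereas a CCR allows unbounded utility. I give a counterexample on each point. Theorem \ref{thm:main} is Ellis's theorem with these points corrected. Nothing true is lost: each printed implication is proved for every preference for which it holds.

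Section \ref{sec:prim} sets out the framework and Section \ref{sec:found} the axioms. Section \ref{sec:rep} states the results and the counterexamples. The proofs are in the appendix.

\subsection*{Related Literature}
The framework and the product state space come from \citet{EP}. Axiom NUI and the representation are due to \citet{Ellis}. My comparisons and corrections refer to the May 2021 version of that paper. It was published in 2025, and I have not checked the journal text. I know of no proof by another route. Ellis's separate identification theorem is not treated here.

Finding one prior for each alternative by separation is the strategy of \citet{GS}. Ellis adapts it by including single actions in one of the separated sets, and my set $H$ below is the counterpart of his $D_2$. Reading beliefs off the hyperplanes that support an upper contour set goes back to \citet{Yaari}; see also \citet{RSS}. That an axiom of the NUI type makes preferences convex is familiar from work on Negative Certainty Independence \citep{Dill,CDO}. The contribution here is to check the conditions for separation on the lotteries themselves, and then to pass from one indifference class to all others by mixing with a sure outcome.

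\section{Primitives}\label{sec:prim}

Let $\Omega$ be a finite set of states and $X=\mathbb{R}$ the set of outcomes. Each \emph{action} $a$ in a set $\A$ pays $a(\omega)\in X$ in state $\omega$. Every function from $\Omega$ to $X$ is the payoff of at least one action. For each $x\in X$, fix an action that always pays $x$ and call it $x$.

A \emph{profile} $\langle a_i\rangle=\langle a_1,\dots,a_n\rangle$ is a finite multiset of actions, whose payoffs are added. The set of profiles is $\F$, and the DM has a preference $\succsim$ on the set $\Delta\F$ of finitely supported lotteries over $\F$. I identify $a$ with $\langle a\rangle$ and with the degenerate lottery on it, so that $\Delta X\subset\Delta\A\subset\Delta\F$. The mixture $\alpha p+(1-\alpha)q$ is abbreviated $p\alpha q$.

In the topology on $\F$, the outcomes form an open and closed copy of $\mathbb{R}$ and every other profile is isolated. Lotteries carry the weak* topology: $p_n\to p$ when $\int h\,dp_n\to\int h\,dp$ for all bounded continuous $h:\F\to\mathbb{R}$.

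Let $S=\Omega^{\A}$. A point $s\in S$ assigns a separate state $s_a$ to each action $a$. With the product topology, $S$ is compact and Hausdorff. Let $\Sigma$ be the $\sigma$-algebra generated by the maps $s\mapsto a(s_a)$; its members are Borel sets.

For $p\in\Delta\F$ and $s\in S$, let $p_s\in\Delta X$ be the lottery obtained from $p$ by replacing each profile $\langle a_i\rangle$ with the outcome $\sum_i a_i(s_{a_i})$. The pairs $(p_s,q_s)$ are exactly those induced by what Ellis calls the plausible realizations of $p$ and $q$. When every coordinate of $s$ equals $\omega$, I write $p_\omega$.

\section{Foundations}\label{sec:found}

\subsection{Basic Axioms}
These are Ellis's five axioms. Unless restricted, lotteries range over $\Delta\F$.

\begin{ax}[Weak Order, WO]
$\succsim$ is transitive and complete.
\end{ax}

\begin{ax}[Continuity, C]
The set of pairs $(p,q)$ with $p\succsim q$ is sequentially closed.
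\end{ax}

\begin{ax}[Weak Monotonicity, WM]
If $p_s\succsim q_s$ for all $s\in S$, then $p\succsim q$. If $p_s\succ q_s$ for all $s\in S$, then $p\succ q$.
\end{ax}

\begin{ax}[Simple Monotonicity, SM]
Let $a,b\in\A$. If $a(\omega)\geq b(\omega)$ for all $\omega$, then $a\succsim b$. If $a(\omega)>b(\omega)$ for all $\omega$, then $a\succ b$.
\end{ax}

\begin{ax}[Negative Uncorrelated Independence, NUI]
If $q\in\Delta\A$ and $p\succsim q$, then $p\alpha r\succsim q\alpha r$ for all $r$ and all $\alpha\in(0,1]$.
\end{ax}

\subsection{Monotonicity and Continuity}
Ellis treats the restriction of $\succsim$ to $\Delta\A$ as an Anscombe--Aumann preference. That presupposes the following condition, which is his Monotonicity restricted to $\Delta\A$.

\begin{ax*}[Action-Lottery Monotonicity, ALM]
If $p,q\in\Delta\A$ and $p_\omega\succsim q_\omega$ for all $\omega\in\Omega$, then $p\succsim q$.
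\end{ax*}

On the other hand, my construction needs only the following immediate consequence of C.

\begin{ax*}[Weak Continuity, WC]
For all $p,q,r$, the sets $\{\alpha:p\alpha q\succsim r\}$ and $\{\alpha:r\succsim p\alpha q\}$ are closed in $[0,1]$, and the sets $\{x:x\succsim p\}$ and $\{x:p\succsim x\}$ are closed in $X$.
\end{ax*}

\section{Representation}\label{sec:rep}

\subsection{Correlation Concern Representation}
Given $u:X\to\mathbb{R}$, write the expected utility of $p_s$ as
\[
f_p(s)=\sum_{\langle a_i\rangle\in\F}p(\langle a_i\rangle)\,u\Big(\sum_i a_i(s_{a_i})\Big).
\]
The function $f_p$ depends on finitely many of the payoffs $a(s_a)$. It is therefore continuous and $\Sigma$-measurable, and it takes finitely many values. The map $p\mapsto f_p$ is affine, and $f_x$ is the constant $u(x)$.

\begin{defn}[\citealp{Ellis}]
A \emph{CCR} of $\succsim$ consists of a continuous, strictly increasing $u:X\to\mathbb{R}$, a probability $\mu$ on $\Omega$, and a set $\Pi$ of finitely additive probabilities on $(S,\Sigma)$, such that
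\begin{equation}\label{eq:min}
V(p)=\min_{\pi\in\Pi}\int_S f_p\,d\pi
\end{equation}
represents $\succsim$ and
\begin{equation}\label{eq:marg}
\int_S f_a\,d\pi=\int_\Omega u(a(\omega))\,d\mu\qquad\text{for all }a\in\A,\ \pi\in\Pi.
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
A preference has a CCR if and only if it satisfies WO, WC, WM, SM, ALM and NUI. The members of $\Pi$ can be chosen countably additive. A preference with a CCR $(u,\mu,\Pi)$ satisfies C if and only if $u$ is bounded.
\end{thm}

Thus, with C in place of WC, the axioms characterize the CCRs with bounded utility.

\subsection{The Axioms as Printed}
The proof uses ALM only to produce $\mu$, after $\Pi$ has been found. It therefore also gives the exact content of the five printed axioms.

\begin{thm}\label{thm:printed}
A preference satisfies WO, C, WM, SM and NUI if and only if it is represented by \eqref{eq:min}, where
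\begin{itemize}
\item $u$ is bounded, continuous and strictly increasing,
\item for each $a\in\A$, the number $U(a)=\int f_a\,d\pi$ is the same for all $\pi\in\Pi$, and
\item $U(a)\geq U(b)$ if $a\geq b$ in every state, and $U(a)>U(b)$ if $a>b$ in every state.
\end{itemize}
Such a preference has a CCR if and only if it satisfies ALM.
\end{thm}

The 2021 statement asserts that these five axioms are equivalent to a CCR. The next two examples show why it must be corrected.

\begin{example}[The five axioms without a CCR]
Let $\Omega$ have at least two states. Choose $s^*\in S$ so that $s^*_a$ minimizes $a$ for every action $a$. Let $u=\arctan$, and let $\Pi$ contain only the point mass at $s^*$. Then $U(a)=\arctan(\min_\omega a(\omega))$, and the five axioms hold by Theorem \ref{thm:printed}. A bet paying $1$ in state $\omega$ and $0$ elsewhere is indifferent to $0$. In any CCR, \eqref{eq:marg} would then force $\mu(\omega)=0$ for every $\omega$, which is impossible.
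\end{example}

\begin{example}[A CCR without Continuity]
Take $u(x)=x$ and any $\mu$, and let $\Pi$ contain only the image of $\mu$ on the diagonal of $S$. The lottery paying $n$ with probability $1/n$ and $0$ otherwise is indifferent to $1$. It converges to $0$, so C fails.
\end{example}

Neither correction alters the intended model. Every concave, strictly increasing $u$ on $\mathbb{R}$ is unbounded, so replacing C with WC is what admits risk aversion. Moreover, ALM follows from the other axioms under the Non-Singularity assumption that Ellis uses for identification.\footnote{That assumption supplies a set $B\subset\A$ that realizes every payoff function and is ``understood,'' which implies ALM for lotteries over $B$. By SM, each action is indifferent to a member of $B$ with the same payoffs. Substituting these members into $p\in\Delta\A$ leaves every $p_\omega$ unchanged, and by Lemma \ref{lem:utility} it gives a lottery indifferent to $p$. Hence ALM holds on all of $\Delta\A$.}

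\appendix
\section{Proofs}

I use the mixture space theorem of \citet{HM}. It states that a complete and transitive relation on a convex set has an affine representation provided that, for all $p,q,r$ in the set, $\{\alpha:p\alpha q\succsim r\}$ and $\{\alpha:r\succsim p\alpha q\}$ are closed and $p\sim q$ implies $p\frac12 r\sim q\frac12 r$. The first two lemmas are standard.

\begin{lem}\label{lem:sep}
Let $T$ be a compact Hausdorff space and $K$ a nonempty convex set of continuous real functions on $T$, none of which is everywhere negative. Then some Borel probability $\pi$ on $T$ satisfies $\int k\,d\pi\geq0$ for all $k\in K$.
\end{lem}

\begin{proof}
The everywhere negative continuous functions form a convex cone $N$ that is open in the supremum norm and disjoint from $K$. The Hahn--Banach theorem gives a continuous linear functional $\Lambda$ with $\Lambda(g)<\Lambda(k)$ for all $g\in N$ and $k\in K$. Scaling $g$ toward $0$ shows that $\Lambda\geq0$ on $K$, and scaling it up shows that $\Lambda\leq0$ on $N$. So $\Lambda$ is a nonzero positive functional. By the Riesz theorem, it is a positive multiple of integration against a Borel probability.
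\end{proof}

\begin{lem}\label{lem:utility}
Assume WO, WC, WM, SM and NUI. Every $p\in\Delta\F$ is indifferent to some $x_p\in X$. The preference has a representation $V$ that is affine on $\Delta\A$ and whose restriction $u$ to $X$ is continuous and strictly increasing.
\end{lem}

\begin{proof}
On $\Delta\A$, NUI applies to both directions of an indifference. The mixture space theorem therefore gives an affine representation $V$ on $\Delta\A$. Its restriction $u$ is strictly increasing by SM.

Given $p\in\Delta\F$, choose $m$ so that every $p_s$ is supported in $[-m,m]$. Then $m\succsim p_s\succsim-m$ for all $s$, so $m\succsim p\succsim-m$ by WM. The closed sets $\{x:x\succsim p\}$ and $\{x:p\succsim x\}$ are thus nonempty. They cover $\mathbb{R}$, so they share a point $x_p$. Setting $V(p)=u(x_p)$ represents $\succsim$ on $\Delta\F$. Finally, $u(X)=V(\Delta X)$ is an interval, so the increasing function $u$ is continuous.
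\end{proof}

With this $u$, we have $f_p(s)=V(p_s)$, and $u(X)$ is an open interval.

\begin{lem}\label{lem:key}
Under the same axioms, for each $p\in\Delta\F$ there is a Borel probability $\pi_p$ on $S$ such that $\int f_q\,d\pi_p\geq V(q)$ for all $q\in\Delta\F$, with equality if $q=p$ or $q\in\Delta\A$.
\end{lem}

\begin{proof}
Put $x=x_p$ and
\[
G=\{q\in\Delta\F:q\succsim p\},\qquad
H=\{r\alpha p:\ r\in\Delta\A,\ p\succsim r,\ \alpha\in[0,1]\}.
\]
Both sets contain $p$ and $x$. The set $G$ is convex, since for $q,q'\succsim x$ two uses of NUI give $q\alpha q'\succsim x\alpha q'\succsim x$. The set $H$ is convex, since it is the convex hull of $p$ and the convex set $\{r\in\Delta\A:V(r)\leq V(p)\}$.

Let $q\in G$ and $h=r\alpha p\in H$. By NUI, $q\succsim p=p\alpha p\succsim r\alpha p=h$. By the strict part of WM, $f_q-f_h$ is not everywhere negative. Apply Lemma \ref{lem:sep} to the convex set of these differences to obtain $\pi_p$, and write $L(q)=\int f_q\,d\pi_p$. Then $L(q)\geq L(h)$ for all $q\in G$ and $h\in H$. Because $x\in G\cap H$ and $L(x)=u(x)$,
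\begin{equation}\label{eq:sep}
L\geq u(x)\text{ on }G,\qquad L\leq u(x)\text{ on }H.
\end{equation}
In particular, $L(p)=u(x)=V(p)$.

Now take any $q\in\Delta\F$. Since $u(X)$ is open, for small $\alpha\in(0,1)$ there is $z\in X$ with $\alpha V(q)+(1-\alpha)u(z)=u(x)$. By NUI, $q\alpha z\succsim x_q\alpha z\sim x$. So $q\alpha z\in G$, and \eqref{eq:sep} gives
\[
\alpha L(q)+(1-\alpha)u(z)=L(q\alpha z)\geq u(x)=\alpha V(q)+(1-\alpha)u(z).
\]
Hence $L(q)\geq V(q)$. If $q\in\Delta\A$, then $q\alpha z$ lies in $\Delta\A$ and is indifferent to $p$. It then also belongs to $H$, so the inequality is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the priors.} Assume the axioms. Take $u$ and $V$ from Lemma \ref{lem:utility}, and let $\Pi$ consist of the restrictions to $\Sigma$ of the measures $\pi_p$, $p\in\Delta\F$. These are countably additive. By Lemma \ref{lem:key}, \eqref{eq:min} holds with the minimum attained at $\pi_p$, and $\int f_a\,d\pi=V(a)$ for all $a\in\A$ and $\pi\in\Pi$.

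\emph{Step 2: the measure $\mu$.} Consider the functions $\omega\mapsto V(q_\omega)-V(r_\omega)$, where $q,r\in\Delta\A$ and $q\succsim r$. They form a convex set, because $V$ is affine on $\Delta\A$. Suppose one of them is everywhere negative. Since $\Omega$ is finite, for $\alpha<1$ close to $1$ ALM gives
\[
\alpha r+(1-\alpha)\langle0\rangle\succsim\alpha q+(1-\alpha)\langle1\rangle .
\]
Then $V(r)>V(q)$, a contradiction. So Lemma \ref{lem:sep}, with $T=\Omega$, gives a probability $\mu$ under which all these functions have nonnegative mean. Taking $(q,r)=(a,x_a)$ and $(q,r)=(x_a,a)$ yields $\int u(a(\omega))\,d\mu=u(x_a)=V(a)$. With Step 1, this is \eqref{eq:marg}.

\emph{Step 3: necessity.} Suppose $\succsim$ has a CCR, and define $V$ by \eqref{eq:min}. WO is immediate. WM holds because $V(p_s)=f_p(s)$ and
\[
\min_s\,(f_p-f_q)(s)\leq V(p)-V(q)\leq\max_s\,(f_p-f_q)(s).
\]
These bounds also give
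\begin{equation}\label{eq:lip}
|V(p)-V(q)|\leq\|f_p-f_q\|_\infty ,
\end{equation}
which together with the continuity of $u$ implies WC. If $q\in\Delta\A$, then $\int f_q\,d\pi$ does not depend on $\pi$. So for $p\succsim q$,
\[
V(p\alpha r)\geq\alpha V(p)+(1-\alpha)V(r)\geq\alpha V(q)+(1-\alpha)V(r)=V(q\alpha r),
\]
which is NUI. Lastly, \eqref{eq:marg} gives $V(q)=\int V(q_\omega)\,d\mu$ on $\Delta\A$, and SM and ALM follow.

\emph{Step 4: Continuity.} Suppose $u$ is bounded and $p_n\to p$. Let $E=\F\setminus X$, and let $\bar u$ equal $u$ on $X$ and $0$ on $E$. Then
\[
\|f_{p_n}-f_p\|_\infty\leq\Big|\int\bar u\,dp_n-\int\bar u\,dp\Big|+\|u\|_\infty\sum_{F\in E}|p_n(F)-p(F)|.
\]
The first term tends to $0$, since $\bar u$ is bounded and continuous. Every subset of $E$ has a continuous indicator. Hence $p_n(F)\to p(F)$ for the finitely many $F\in E$ in the support of $p$, and the $p_n$-probability of the rest of $E$ tends to $0$. So the second term tends to $0$ as well. By \eqref{eq:lip}, $V(p_n)\to V(p)$, which gives C.

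If $u$ is unbounded above, choose $x_n$ so large that $\frac1n\langle x_n\rangle+(1-\frac1n)\langle0\rangle\succsim\langle1\rangle$. These lotteries converge to $\langle0\rangle\prec\langle1\rangle$, so C fails. The case of $u$ unbounded below is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:printed}]
Step 1 does not use ALM, and Step 4 does not use $\mu$. Under the five axioms they give \eqref{eq:min} with $u$ bounded and $U(a)=V(a)$, and $U$ is monotone by SM. Conversely, given such a representation, SM is the stated monotonicity of $U$. The arguments for WO, WM, NUI and C in Steps 3 and 4 apply unchanged, since they use \eqref{eq:marg} only to know that $\int f_a\,d\pi$ does not depend on $\pi$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anscombe and Aumann(1963)]{AA}
Anscombe, F.~J. and Aumann, R.~J. (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics}, 34, 199--205.

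\bibitem[Cerreia-Vioglio et~al.(2015)]{CDO}
Cerreia-Vioglio, S., Dillenberger, D., and Ortoleva, P. (2015). Cautious expected utility and the certainty effect. \emph{Econometrica}, 83, 693--728.

\bibitem[Dillenberger(2010)]{Dill}
Dillenberger, D. (2010). Preferences for one-shot resolution of uncertainty and Allais-type behavior. \emph{Econometrica}, 78, 1973--2004.

\bibitem[Ellis(2021)]{Ellis}
Ellis, A. (2021). Correlation concern. arXiv:2105.13341. Published in \emph{Journal of Economic Theory}, 228 (2025), 106064.

\bibitem[Ellis and Piccione(2017)]{EP}
Ellis, A. and Piccione, M. (2017). Correlation misperception in choice. \emph{American Economic Review}, 107, 1264--1292.

\bibitem[Gilboa and Schmeidler(1989)]{GS}
Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, 18, 141--153.

\bibitem[Herstein and Milnor(1953)]{HM}
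Herstein, I.~N. and Milnor, J. (1953). An axiomatic approach to measurable utility. \emph{Econometrica}, 21, 291--297.

\bibitem[Rigotti et~al.(2008)]{RSS}
Rigotti, L., Shannon, C., and Strzalecki, T. (2008). Subjective beliefs and ex ante trade. \emph{Econometrica}, 76, 1167--1190.

\bibitem[Shapley and Baucells(1998)]{SB}
Shapley, L.~S. and Baucells, M. (1998). Multiperson utility. Working paper, Department of Economics, UCLA.

\bibitem[Yaari(1969)]{Yaari}
Yaari, M.~E. (1969). Some remarks on measures of risk aversion and on their uses. \emph{Journal of Economic Theory}, 1, 315--329.

\end{thebibliography}
\end{document}
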